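\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\newtheorem{Question}{Question}

\newcommand{\mbb}{\mathbb}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathbf U}
\newcommand{\N}{\mathbf N}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bI}{\widehat I}
\newcommand{\tK}{\tilde K}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}

\title[Quantum groups and split subquotients]{Quantum groups, edge contractions and split subquotients}
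\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yiqiang Li showed that contracting a simply laced edge of a Cartan datum yields an embedding of quantum groups, and conjectured that the embedding is a section of an explicit subquotient. We prove this conjecture for all symmetrizable Cartan data, and with no hypothesis on the edge. More generally, every subspace of the root space determines a split subquotient of the quantum group, which we identify with the quantum group of the corresponding Borcherds subalgebra. On modified forms the splitting is defined over $\mbb Z[v,v^{-1}]$. In finite type, we show that there are no other embeddings respecting the triangular decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be the quantum group of a Cartan datum $(I,\cdot)$ and $\g$ the associated Kac--Moody algebra. Deleting a vertex gives a subalgebra of $\g$ and, just as easily, one of $\U$. Contracting an edge $\{i_+,i_-\}$ replaces its end vertices by $i_0=i_++i_-$ and produces a new datum $\bI$. This again gives a subalgebra of $\g$, but a quantum counterpart is no longer evident. One is led to the following.

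\begin{Question}
\label{Q}
Which subalgebras of $\g$ generated by root vectors have a counterpart inside $\U$? Is the counterpart also a subquotient of $\U$?
\end{Question}

Assuming that
\begin{equation}
\label{simple-edge}
i_+\cdot i_+=i_-\cdot i_-=-2\,i_+\cdot i_-,
\tag{$*$}
\end{equation}
Li \cite[Theorem 4.1.1]{Li23} constructed an embedding $\U_{\bI}\to\U$. Let $\U_{I,\bI}$ be the subalgebra of $\U$ generated by the Cartan part, by $E_i,F_i$ for $i\neq i_\pm$, and by
\[
E_{i_+}E_{i_-},\quad E_{i_-}E_{i_+},\quad F_{i_-}F_{i_+},\quad F_{i_+}F_{i_-}.
\]
Let $\J_{I,\bI}$ be its two-sided ideal generated by $E_{i_-}E_{i_+}$ and $F_{i_+}F_{i_-}$. Li conjectured that the induced map $\U_{\bI}\to\U_{I,\bI}/\J_{I,\bI}$ is an isomorphism \cite[Conjecture 4.2.1]{Li23}. He proved the analogue for each half of $\U$, and noted that the conjecture can be checked in type $A$. We prove it in general and remove (\ref{simple-edge}). Without (\ref{simple-edge}) the vertex $i_0$ may be imaginary, and $\U_{\bI}$ is then a quantum Borcherds algebra.

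\begin{thrm}[Theorem~\ref{edge}]
\label{A}
For any Cartan datum and any edge, there is an explicit embedding $\Psi:\U_{\bI}\to\U$ with $\U_{I,\bI}=\Psi(\U_{\bI})\oplus\J_{I,\bI}$. In particular, Li's conjecture holds.
\end{thrm}

What matters about an edge is the hyperplane $\nu_{i_+}=\nu_{i_-}$ in the root lattice, and any subspace will do as well. Let $\zeta:\mbb Z[I]\to\mbb R$ be additive. Every saturated sublattice is the kernel of such a map. It gives a grading $\U=\bigoplus_{c\in\mbb R}\U[c]$, and
\[
\J_\zeta=\sum_{c>0}\U[-c]\,\U[c]
\]
is a two-sided ideal of $\U[0]$. The Cartan subalgebra of $\g$ and the root spaces on which $\zeta$ vanishes span a Borcherds algebra $\g_\zeta$. Let $\Pi_\zeta$ be its family of simple roots, which may be infinite, and $\U_{\Pi_\zeta}$ its quantum group.

\begin{thrm}[Theorems~\ref{split}, \ref{embed}, \ref{integral}]
\label{B}
For any Cartan datum and any $\zeta$, there is an embedding $\Psi_\zeta:\U_{\Pi_\zeta}\to\U$ such that
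\[
\U[0]=\Psi_\zeta(\U_{\Pi_\zeta})\oplus\J_\zeta .
\]
The same splitting holds for the modified quantum group over $\mbb Z[v,v^{-1}]$.
\end{thrm}

Theorem~\ref{B} covers arbitrary graph minors and contractions that create loops. It also shows that quantum affine $\mathfrak{gl}_n$ is a split subquotient of quantum affine $\mathfrak{sl}_{n+1}$, which answers a question in \cite[\S7.2]{Li23}.

Call a homomorphism of quantum groups \emph{triangular} if it is the identity on the Cartan part and respects the positive and negative parts. Li's embeddings and the $\Psi_\zeta$ are triangular. In finite type, Theorem~\ref{B} is a complete answer to Question~\ref{Q} for such maps.

\begin{thrm}[Theorem~\ref{converse}]
\label{C}
Let $(I,\cdot)$ be of finite type. If $\Psi:\U_\Pi\to\U$ is a triangular homomorphism, then $\Pi=\Pi_\zeta$ for some $\zeta$, and $\Psi=\Psi_\zeta$ up to rescaling the generators.
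\end{thrm}

Theorem~\ref{C} fails in affine type (Remark~\ref{affine}). We do not treat homomorphisms that are not triangular.

Several earlier works are close to ours. Edge contractions were studied for cohomological Hall algebras by Li and Ren \cite{LR24}, and for Hall algebras with multiple edges by Rele \cite{Re25}. Our factorization of Lusztig's algebra is a Harder--Narasimhan argument, in the spirit of Reineke \cite{R03} and of the cuspidal decomposition of Tingley and Webster \cite{TW16}. For the real simple roots of $\g_\zeta$, categorical counterparts of $\Psi_\zeta$ are the face functors of McNamara and Tingley \cite{MT}, in finite and symmetric affine types; see also \cite[\S9]{Mc23}. That the double of a slope subalgebra is a subalgebra, with a truncated coproduct, is a mechanism used by Negu\c{t} for quantum loop algebras \cite{N26}. The use of positivity to recognize a Borcherds algebra is due to Borcherds \cite{Bo88} and, for Hall algebras, to Sevenhant and Van den Bergh \cite{SV01}. Quotients like $\U[0]/\J_\zeta$ are the $B$-algebras of \cite{BLPW}. Theorem~\ref{C} is akin to, but does not use, the classification of coideal subalgebras in \cite{HK12}.

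The article is organized as follows. Section~\ref{Prel} fixes notation and lists the results we quote. Section~\ref{half} treats one half of the quantum group, and Section~\ref{QG} the whole of it. Section~\ref{Edge} returns to edge contractions. Section~\ref{Finite} proves the converse in finite type.

\tableofcontents

\section{Preliminaries}
\label{Prel}

In this section, we recall what we need on Lusztig's algebra, quantum groups and Borcherds algebras. The conventions are those of \cite{Lu10}.

\subsection{Lusztig's algebra}

Fix a Cartan datum $(I,\cdot)$. Put $\A=\mbb Z[v,v^{-1}]$, $v_i=v^{i\cdot i/2}$ and $\hgt\nu=\sum_i\nu_i$. Let $\g$ be the Kac--Moody algebra with simple roots $I$, and let $\n=\bigoplus_{\alpha\in R^+}\g_\alpha$ be its positive part, where $R^+\subset\mbb N[I]$.

Let $\f=\bigoplus_{\nu\in\mbb N[I]}\f_\nu$ be Lusztig's algebra over $\mbb Q(v)$, with generators $\theta_i$ and integral form ${}_\A\f$. We write $|x|$ for the degree of a homogeneous element. The coproduct $r:\f\to\f\otimes\f$ is coassociative, makes the $\theta_i$ primitive, and is multiplicative for the product
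\[
(x\otimes y)(x'\otimes y')=v^{|y|\cdot|x'|}xx'\otimes yy'.
\]
We write $r(x)=\sum x_1\otimes x_2$ with homogeneous factors, and $r_{\tau_1,\dots,\tau_n}$ for the component of the iterated coproduct in $\f_{\tau_1}\otimes\dots\otimes\f_{\tau_n}$. We call $\gamma$ a \emph{prefix} of $x\in\f_\nu$ if $r_{\gamma,\nu-\gamma}(x)\neq0$, and a \emph{suffix} if $r_{\nu-\gamma,\gamma}(x)\ne0$. The derivations ${}_ir$ and $r_i$ are given by $r_{i,\nu-i}(x)=\theta_i\otimes{}_ir(x)$ and $r_{\nu-i,i}(x)=r_i(x)\otimes\theta_i$.

The symmetric bilinear form on $\f$ satisfies $(\theta_i,\theta_j)=\delta_{ij}(1-v_i^{-2})^{-1}$ and $(xx',y)=(x\otimes x',r(y))$. Order the field $\mbb Q(v)$ by the sign of a function at large real $v$. The canonical basis is orthonormal modulo $v^{-1}\mbb Z[[v^{-1}]]$ \cite[14.2.3]{Lu10}, so that
\begin{equation}
\label{pos}
(x,x)>0\qquad\text{for all } x\neq0 .
\end{equation}
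Write $\ch V=\sum_\nu(\dim V_\nu)e^\nu$. By \cite[33.1.3]{Lu10},
\begin{equation}
\label{char}
\ch\f=\prod_{\alpha\in R^+}(1-e^\alpha)^{-\dim\g_\alpha}.
\end{equation}

\subsection{Quantum groups}

Fix any root datum $(Y,X)$ of type $(I,\cdot)$, and let $\U$ be its quantum group, with generators $E_i,F_i,K_\mu$. It is $\mbb Z[I]$-graded, with $E_i$ of degree $i$ and $F_i$ of degree $-i$. Let $x\mapsto x^\pm$ be the isomorphisms $\f\to\U^\pm$. Multiplication $\U^+\otimes\U^0\otimes\U^-\to\U$ is bijective. Put
\[
\tK_\nu=\prod_i K_{(i\cdot i/2)i}^{\nu_i},\qquad \kappa_\nu=\prod_i(-v_i^{-1})^{\nu_i}.
\]
The comultiplication is given by \cite[3.1.5]{Lu10}
\begin{equation}
\label{Delta}
\Delta(x^+)=\sum x_1^+\tK_{|x_2|}\otimes x_2^+,\qquad
\Delta(y^-)=\sum y_2^-\otimes y_1^-\tK_{-|y_2|}.
\end{equation}
For homogeneous $x,y\in\f$, we have
\begin{equation}
\label{double}
\sum\kappa_{|x_1|}(x_1,y_2)\,y_1^-\tK_{-|x_1|}x_2^+
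=\sum\kappa_{|x_2|}(x_2,y_1)\,x_1^+\tK_{|x_2|}y_2^- .
\end{equation}
This is the Drinfeld double relation for (\ref{Delta}) and the skew-Hopf pairing $\langle y^-,x^+\rangle=\kappa_{|x|}(x,y)$; cf. \cite[3.1.7]{Lu10} and \cite{X97}.

Let $\U_{\le h}$ be the span of the $x^+K_\mu y^-$ with $\hgt|x|+\hgt|y|\le h$. This is an algebra filtration, and $\U^+$ commutes with $\U^-$ in the associated graded algebra.

\subsection{Borcherds families}
\label{Borcherds}

A \emph{Borcherds family} is a set $\Pi$ with a map $\Pi\to\mbb N[I]-\{0\}$, $a\mapsto\beta_a$, having finite fibres and satisfying the following. Write $a\cdot b=\beta_a\cdot\beta_b$. Then for $a\neq b$,
\begin{equation}
\label{Bcond}
a\cdot b\le0,\qquad\text{and}\qquad 2\,\frac{a\cdot b}{a\cdot a}\in\mbb Z\ \text{ if } a\cdot a>0 .
\end{equation}
In the free algebra ${}'\f_\Pi$ on generators $t_a$ of degree $\beta_a$, define for $a\ne b$
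\[
z_0^{ab}=t_b,\qquad z^{ab}_{n+1}=t_az^{ab}_n-v^{a\cdot b+n\,a\cdot a}z^{ab}_nt_a .
\]
Let $\f_\Pi$ be the quotient of ${}'\f_\Pi$ by the quantum Serre relations
\begin{equation}
\label{Serre}
z^{ab}_{1-2a\cdot b/a\cdot a}=0\ \text{ if } a\cdot a>0,\qquad z_1^{ab}=0\ \text{ if } a\cdot b=0 .
\end{equation}
At $v=1$ these relations present the enveloping algebra of a Lie algebra $\n_\Pi$.

Put $v_a=v^{a\cdot a/2}$ if $a\cdot a>0$, and $v_a=v$ otherwise. The quantum Borcherds algebra $\U_\Pi$ (cf. \cite{Ka95}) is generated by $\U^0$ and elements $\widehat E_a,\widehat F_a$ for $a\in\Pi$. The $\widehat E_a$ satisfy (\ref{Serre}), so do the $\widehat F_a$, and
\begin{gather*}
K_\mu\widehat E_a=v^{\langle\mu,\beta_a\rangle}\widehat E_aK_\mu,\qquad
K_\mu\widehat F_a=v^{-\langle\mu,\beta_a\rangle}\widehat F_aK_\mu,\\
[\widehat E_a,\widehat F_b]=\delta_{ab}\,\frac{\tK_{\beta_a}-\tK_{-\beta_a}}{v_a-v_a^{-1}} .
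\end{gather*}
Clearly $\U_\Pi$ is spanned by the image of $\f_\Pi\otimes\U^0\otimes\f_\Pi$. For $\Pi=I$ we recover $\U$. For $\Pi=\bI$ under (\ref{simple-edge}), we recover the algebra $\U_{\bI}$ of \cite{Li23}.

We quote two classical facts.

\smallskip
(B1) For finite $\Pi$, the Lie algebra $\n_\Pi$ is the positive part of the contragredient Lie algebra of the matrix $(a\cdot b)$; see \cite{Bo88} and \cite[\S11.13]{K90}. In any fixed degree, the Shapovalov form on its Verma module is non-degenerate for all highest weights outside finitely many hyperplanes \cite{KK79}.

\smallskip
(B2) Let $\zeta:\mbb Z[I]\to\mbb R$ be additive, and put $\n_\zeta=\bigoplus_{\alpha\in R^+,\,\zeta(\alpha)=0}\g_\alpha$. Let $\Pi_\zeta$ be the family in which $\beta$ occurs $\dim(\n_\zeta/[\n_\zeta,\n_\zeta])_\beta$ times. Then $\Pi_\zeta$ is a Borcherds family, and $\n_\zeta\cong\n_{\Pi_\zeta}$ as $\mbb N[I]$-graded Lie algebras. This is \cite[Theorem 3.1]{Bo88} and its proof, applied to $\g_\zeta$. The theorem applies because the contravariant form is positive definite on the root spaces of $\g$ \cite[Theorem 11.7]{K90}.

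\section{Semistable subalgebras of Lusztig algebras}
\label{half}

In this section, we attach to $\zeta$ a factorization of $\f$ into three subalgebras, and we find a presentation of the middle one.

\subsection{The factorization}

Fix an additive map $\zeta:\mbb Z[I]\to\mbb R$ and write $\zeta(x)=\zeta(|x|)$. Define three graded subspaces of $\f$ by their homogeneous elements $x$:
\begin{align*}
x\in\f^{<}&\iff \zeta(\gamma)<0\text{ for every nonzero suffix $\gamma$ of $x$},\\
x\in\f^{\zeta}&\iff \zeta(x)=0\text{ and }\zeta(\gamma)\ge0\text{ for every prefix $\gamma$ of $x$},\\
x\in\f^{>}&\iff \zeta(\gamma)>0\text{ for every nonzero prefix $\gamma$ of $x$}.
\end{align*}
They are subalgebras, because $r$ is multiplicative. A non-scalar homogeneous element of $\f^>$ has $\zeta>0$, and one of $\f^<$ has $\zeta<0$. Let $r^0(x)$ be the sum of the terms of $r(x)$ with $\zeta(x_1)=0$. Coassociativity gives
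\begin{equation}
\label{coideal}
r(\f^<)\subseteq\f\otimes\f^<,\qquad r^0(\f^\zeta)\subseteq\f^\zeta\otimes\f^\zeta,\qquad r(\f^>)\subseteq\f^>\otimes\f .
\end{equation}
On $\f^\zeta$ the map $r^0$ is multiplicative, since every term of $r$ has $\zeta(x_1)\ge0$ there. The integral forms of the three subalgebras are their intersections with ${}_\A\f$.

\begin{prop}
\label{factor}
Multiplication of the three factors, in any fixed order, is a bijection $m:\f^<\otimes\f^\zeta\otimes\f^>\to\f$. The same holds for the integral forms.
\end{prop}

\begin{proof}
Fix $\nu\in\mbb N[I]$. Let $D$ be the finite set of triples $\tau=(\tau_1,\tau_2,\tau_3)$ in $\mbb N[I]$ with sum $\nu$ and $\zeta(\tau_2)=0$. Put $k(\tau)=(\zeta(\tau_1),-\hgt\tau_2)$, and order these pairs lexicographically.

Let $t=x\otimes y\otimes z\in\f^<\otimes\f^\zeta\otimes\f^>$ be homogeneous of tridegree $\sigma\in D$. We claim that
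\begin{equation}
\label{tri}
r_\tau(m(t))=\delta_{\tau\sigma}\,v^{n(\sigma)}\,t\qquad\text{for all $\tau\in D$ with }k(\tau)\le k(\sigma),
\end{equation}
where the integer $n(\sigma)$ depends only on $\sigma$ and the chosen order. Up to powers of $v$, the left side is a sum of tensors whose $j$-th factor is the product of $x_j,y_j,z_j$, taken from the iterated coproducts of $x,y,z$. In such a term,
\[
\zeta(x_1)\ge\zeta(x),\qquad\zeta(y_1)\ge0,\qquad\zeta(z_1)\ge0 .
\]
Since $\zeta(\tau_1)\le\zeta(x)$, all three are equalities. Hence $|x_1|=|x|$ and $|z_1|=0$. It follows that $\zeta(y_2)\ge0$ and that $|z_2|$ is a prefix of $z$. So $\zeta(\tau_2)=0$ forces $|z_2|=0$, and $\tau_2=|y_2|$. Finally, $k(\tau)\le k(\sigma)$ forces $|y_2|=|y|$. This proves (\ref{tri}).

For injectivity, write a nonzero element as $\sum_\sigma t_\sigma$, and take $\tau$ with $k(\tau)$ minimal subject to $t_\tau\neq0$. By (\ref{tri}), $r_\tau$ does not kill its image under $m$.

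For surjectivity, let $0\ne u\in\f_\nu$. Take $\tau\in D$ with $k(\tau)$ minimal subject to $r_\tau(u)\neq0$; note that $r_{\nu,0,0}(u)\ne0$. We claim that
\begin{equation}
\label{lead}
r_\tau(u)\in\f^<\otimes\f^\zeta\otimes\f^>.
\end{equation}
Indeed, $\zeta(\tau_1)$ is the minimum of $\zeta$ on the prefixes of $u$. By coassociativity, $\zeta\le0$ on the suffixes of the first factor of $r_\tau(u)$, and $\zeta\geq0$ on the prefixes of the other two. Suppose that some $\gamma\neq0$ with $\zeta(\gamma)=0$ is a suffix of the first factor or a prefix of the third. Moving $\gamma$ into the middle gives $\tau'\in D$ with $r_{\tau'}(u)\neq0$ and $k(\tau')<k(\tau)$, a contradiction. This proves (\ref{lead}).

Now subtract from $u$ the elements $v^{-n(\tau)}m(r_\tau(u))$, for all $\tau$ attaining the minimum. By (\ref{tri}), the result is zero or has a strictly larger minimum. As $D$ is finite, $u$ lies in the image of $m$.

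Over $\A$, each ${}_\A\f_\nu$ is free of finite rank and $r$ preserves the integral forms. The graded pieces of the three integral subalgebras are kernels of maps between finitely generated free $\A$-modules. They are therefore projective, since $\A$ has global dimension $2$. By flatness, their tensor product is the common kernel in $({}_\A\f)^{\otimes3}$ of the defining maps. So (\ref{lead}) holds over $\A$, and the proof goes through.
\end{proof}

\begin{cor}
\label{chars}
We have $\ch\f^\zeta=\ch U(\n_\zeta)$.
\end{cor}

\begin{proof}
By Proposition~\ref{factor}, $\log\ch\f=\log\ch\f^<+\log\ch\f^\zeta+\log\ch\f^>$. The three summands are supported where $\zeta<0$, $\zeta=0$ and $\zeta>0$, respectively. Compare with (\ref{char}).
\end{proof}

\subsection{A presentation of $\f^\zeta$}

For $\beta\ne0$, let $P_\beta$ be the orthogonal complement in $\f^\zeta_\beta$ of the span of all products of two elements of $\f^\zeta$ of nonzero degree. By (\ref{pos}), the spaces $P_\beta$ generate $\f^\zeta$ and have orthogonal bases. Let $(x_a)_{a\in\Pi}$ be the union of such bases, and put $\beta_a=|x_a|$. For $y,y'\in\f^\zeta$ we have $(yy',x_a)=(y\otimes y',r^0(x_a))$. The form on $\f^\zeta$ is non-degenerate, so (\ref{coideal}) gives
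\begin{equation}
\label{prim}
r^0(x_a)=x_a\otimes1+1\otimes x_a .
\end{equation}

\begin{thm}
\label{present}
The family $\Pi$ is $\Pi_\zeta$, and $t_a\mapsto x_a$ defines an isomorphism $\f_{\Pi_\zeta}\to\f^\zeta$.
\end{thm}

\begin{proof}
\emph{Step 1.} Equip ${}'\f_\Pi$ with a coproduct, derivations ${}_ar,r_a$ and a bilinear form as in \cite[1.2]{Lu10}, normalized by $(t_a,t_b)=(x_a,x_b)$. By (\ref{prim}), the surjection $p:{}'\f_\Pi\to\f^\zeta$, $t_a\mapsto x_a$, intertwines the coproduct with $r^0$. The pull-back of the form on $\f^\zeta$ thus obeys the recursion defining the form on ${}'\f_\Pi$. It takes the same values on pairs $(t_a,\text{word})$, so the two forms agree. By (\ref{pos}), the form on ${}'\f_\Pi$ is positive semidefinite, and its radical $\mathcal I$ is the kernel of $p$. The radical is $\mbb N[\Pi]$-graded and stable under ${}_ar$ and $r_a$.

\emph{Step 2.} Fix $a\neq b$, and write $c=a\cdot b$, $d=a\cdot a$, $z_n=z_n^{ab}$. Induction on $n$ gives $r_a(z_n)=0$ and ${}_ar(z_n)=\lambda_nz_{n-1}$, where $\lambda_0=0$ and $\lambda_{n+1}=1-v^{2c+2nd}+v^d\lambda_n$. Thus
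\[
\lambda_n=(1+v^d+\dots+v^{(n-1)d})(1-v^{2c+(n-1)d}),\qquad
(z_n,z_n)=\lambda_n(t_a,t_a)(z_{n-1},z_{n-1}).
\]
The case $n=1$ shows that $c\le0$. Suppose that $d>0$ and $2c/d\notin\mbb Z$. Then no $\lambda_n$ with $n\geq1$ vanishes, and $\lambda_n<0$ for large $n$. This produces a vector of negative norm, which is impossible. So (\ref{Bcond}) holds. The elements in (\ref{Serre}) have norm zero, hence lie in $\mathcal I$.

\emph{Step 3.} We show that they generate $\mathcal I$, by a specialization argument like that of \cite[33.1]{Lu10}. Fix $\nu\in\mbb N[\Pi]$; only finitely many members of $\Pi$ are involved. Setting $v=1$ in (\ref{Serre}) gives
\begin{equation}
\label{ineq}
\dim({}'\f_\Pi/\mathcal I)_\nu\le\dim(\f_\Pi)_\nu\le\dim U(\n_\Pi)_\nu .
\end{equation}
Choose integers $\ell_a$, put $[n]=(v^n-v^{-n})/(v-v^{-1})$, and define
\[
D_a(t_{b_1}\cdots t_{b_n})=\sum_{j:\,b_j=a}\Big[\ell_a-\sum_{k>j}a\cdot b_k\Big]\,t_{b_1}\cdots t_{b_{j-1}}t_{b_{j+1}}\cdots t_{b_n}.
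\]
On each graded piece, $D_a$ is a linear combination of ${}_ar$ and $r_a$, so it preserves $\mathcal I$. Consider the matrix with entries $D_{a_1}\cdots D_{a_n}(t_{b_1}\cdots t_{b_n})\in\A$, indexed by pairs of words of degree $\nu$. It kills $\mathcal I_\nu$, so its rank is at most $\dim({}'\f_\Pi/\mathcal I)_\nu$. At $v=1$, it is the Gram matrix of the Shapovalov form of highest weight $(\ell_a)$ on monomials of degree $\nu$. By (B1), that matrix has rank $\dim U(\n_\Pi)_\nu$ for suitable $\ell_a$. So (\ref{ineq}) consists of equalities. Hence $\f_\Pi\cong\f^\zeta$ and $\ch\f^\zeta=\ch U(\n_\Pi)$.

\emph{Step 4.} By Corollary~\ref{chars} and (B2), $\ch U(\n_\Pi)=\ch U(\n_{\Pi_\zeta})$. For any Borcherds family $\Pi'$, the dimension of $U(\n_{\Pi'})_\beta$ is the multiplicity of $\beta$ in $\Pi'$, plus a number determined by the members of smaller height. By induction on the height, $\Pi=\Pi_\zeta$. The theorem follows.
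\end{proof}

\section{Split subquotients of quantum groups}
\label{QG}

In this section, we prove Theorem~\ref{B}. The main point is a triangular decomposition of $\U$ adapted to $\zeta$.

\subsection{The splitting}

Let $\U[c]$ be the sum of the graded pieces of $\U$ of degree $\nu$ with $\zeta(\nu)=c$. Put
\[
\N^-=(\f^<)^+(\f^>)^-,\qquad \U^\zeta=(\f^\zeta)^+\,\U^0\,(\f^\zeta)^-,\qquad \N^+=(\f^>)^+(\f^<)^- .
\]
Then $\U^\zeta\subseteq\U[0]$ and $\N^-\subseteq\bigoplus_{c\le0}\U[c]$. Also $\N^+=\mbb Q(v)\oplus\N^+_{>0}$, where $\N^+_{>0}$ lies in $\bigoplus_{c>0}\U[c]$. Similarly, the part of $\N^-$ in $\U[0]$ consists of scalars.

\begin{lem}
\label{subalg}
The subspaces $\U^\zeta$ and $\U^0\N^+$ are subalgebras of $\U$.
\end{lem}

\begin{proof}
Let $x,y\in\f^\zeta$ be homogeneous. In a nonzero term of (\ref{double}), the degree of the two paired elements is a prefix of one of $x,y$ and a suffix of the other. So $\zeta$ vanishes on it, and
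\begin{equation}
\label{double0}
\text{for $x,y\in\f^\zeta$, (\ref{double}) holds with $r^0$ in place of $r$.}
\end{equation}
By (\ref{coideal}), the right side then lies in $\U^\zeta$. The left side is $y^-x^+$ plus multiples of terms $y_1^-\tK_{-|x_1|}x_2^+$, where $y_1,x_2\in\f^\zeta$ have smaller height. By induction, $y^-x^+\in\U^\zeta$. Hence $\U^\zeta$ is a subalgebra.

Next let $x\in\f^>$ and $y\in\f^<$. No nonzero prefix of $x$ is a suffix of $y$, so the left side of (\ref{double}) is just $y^-x^+$. By (\ref{coideal}), the right side lies in $\U^0\N^+$. Hence $\U^0\N^+$ is a subalgebra.
\end{proof}

\begin{lem}
\label{PBW}
Multiplication $\N^-\otimes\U^\zeta\otimes\N^+\to\U$ is bijective.
\end{lem}

\begin{proof}
Take homogeneous $x,x'\in\f^<$, $y,y'\in\f^\zeta$ and $z,z'\in\f^>$. Modulo lower terms of the filtration $\U_{\le h}$,
\begin{equation}
\label{reorder}
(x^+z'^-)\,(y^+K_\mu y'^-)\,(z^+x'^-)\equiv v^n\,(xyz)^+K_\mu(z'y'x')^-,
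\end{equation}
where $n$ depends only on $\mu$ and the degrees. Apply Proposition~\ref{factor} in the two orders that appear on the right. It shows that the map is bijective on the associated graded spaces, and hence bijective.
\end{proof}

\begin{thm}
\label{split}
We have $\U[0]=\U^\zeta\oplus\J_\zeta$.
\end{thm}

\begin{proof}
Put $\mathcal L=\N^-\U^\zeta\N^+_{>0}$. By Lemma~\ref{PBW}, there is a graded decomposition
\[
\U=\N^-\U^\zeta\oplus\mathcal L .
\]
By Lemma~\ref{subalg}, $\N^+\N^+_{>0}\subseteq\U^0\N^+_{>0}$. Therefore $\U\N^+_{>0}=\N^-\U^\zeta\N^+\N^+_{>0}=\mathcal L$, and $\mathcal L$ is a left ideal. The first summand lies in $\bigoplus_{c\le0}\U[c]$, so $\mathcal L$ contains $\U[c]$ for all $c>0$. Thus $\mathcal L=\sum_{c>0}\U\,\U[c]$, and $\mathcal L\cap\U[0]=\J_\zeta$. Since $\N^-\U^\zeta\cap\U[0]=\U^\zeta$, the theorem follows.
\end{proof}

\subsection{The embedding $\Psi_\zeta$}

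Recall the elements $x_a$, $a\in\Pi_\zeta$, from Theorem~\ref{present}.

\begin{thm}
\label{embed}
For any subfamily $\Pi\subseteq\Pi_\zeta$, the assignments
\[
K_\mu\mapsto K_\mu,\qquad\widehat E_a\mapsto x_a^+,\qquad
\widehat F_a\mapsto\frac{-x_a^-}{\kappa_{\beta_a}(x_a,x_a)(v_a-v_a^{-1})}
\]
define an algebra embedding $\Psi_\zeta:\U_\Pi\to\U^\zeta$. For $\Pi=\Pi_\zeta$ it is an isomorphism. Consequently, $\U[0]/\J_\zeta\cong\U_{\Pi_\zeta}$.
\end{thm}

\begin{proof}
By (\ref{double0}) and (\ref{prim}),
\[
[x_a^+,x_b^-]=-\kappa_{\beta_a}(x_a,x_b)\,(\tK_{\beta_a}-\tK_{-\beta_a}),
\]
which is zero for $a\ne b$. The Serre relations hold by Theorem~\ref{present}, and the relations with $K_\mu$ are clear. So $\Psi_\zeta$ is a homomorphism.

The map $\f_\Pi\to\f_{\Pi_\zeta}$ is injective, because killing the other generators gives a left inverse. By Theorem~\ref{present} and the triangular decomposition of $\U$, the composite
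\[
\f_\Pi\otimes\U^0\otimes\f_\Pi\to\U_\Pi\to\U^\zeta
\]
is injective, and bijective if $\Pi=\Pi_\zeta$. The first arrow is onto, so the same holds for $\Psi_\zeta$. The last statement follows from Theorem~\ref{split}.
\end{proof}

\begin{rem}
By (\ref{Delta}), we have $\Delta(\U^\zeta)\subseteq\bigoplus_{c\ge0}\U[c]\otimes\U[-c]$. The component with $c=0$ is therefore multiplicative on $\U^\zeta$. By (\ref{prim}), it sends $x_a^+$ to $x_a^+\otimes1+\tK_{\beta_a}\otimes x_a^+$ and $x_a^-$ to $x_a^-\otimes\tK_{-\beta_a}+1\otimes x_a^-$. So it is the standard comultiplication of $\U_{\Pi_\zeta}$.
\end{rem}

\subsection{Modified quantum groups}

Let ${}_\A\dot\U$ be the integral form of the modified quantum group $\dot\U$, with its $\mbb Z[I]$-grading \cite[Chapter 23]{Lu10}. Put
\[
{}_\A\dot\U^\zeta=\sum_{\lambda\in X}({}_\A\f^\zeta)^+\,1_\lambda\,({}_\A\f^\zeta)^-,\qquad
{}_\A\dot\J_\zeta=\sum_{c>0}{}_\A\dot\U[-c]\ {}_\A\dot\U[c].
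\]
Define $\dot\U^\zeta$ and $\dot\J_\zeta$ in the same way over $\mbb Q(v)$.

\begin{thm}
\label{integral}
The module ${}_\A\dot\U^\zeta$ is a subalgebra, and ${}_\A\dot\U[0]={}_\A\dot\U^\zeta\oplus{}_\A\dot\J_\zeta$. Hence the splitting holds after base change to any commutative $\A$-algebra.
\end{thm}

\begin{proof}
We have ${}_\A\dot\U=\bigoplus_\lambda({}_\A\f)^+1_\lambda({}_\A\f)^-$, and divided powers of $E_i$ and $F_j$ commute modulo lower terms with coefficients in $\A$ \cite[23.1.3, 23.2.2]{Lu10}. So (\ref{reorder}) holds over $\A$, with $K_\mu$ replaced by $1_\lambda$ on the left and by a shifted idempotent on the right. By Proposition~\ref{factor}, the products on its left side give the analogue of Lemma~\ref{PBW} for ${}_\A\dot\U$.

Over $\mbb Q(v)$, Lemma~\ref{subalg} shows that $\dot\U^\zeta$ is a subalgebra, and the proof of Theorem~\ref{split} gives $\dot\U[0]=\dot\U^\zeta\oplus\dot\J_\zeta$. Over $\A$, a product as in (\ref{reorder}) that lies in ${}_\A\dot\U[0]$ belongs to ${}_\A\dot\U^\zeta$ if $z^+x'^-$ is a scalar, and to ${}_\A\dot\J_\zeta$ otherwise. So these two modules span ${}_\A\dot\U[0]$, and the sum is direct by the generic case. It follows that ${}_\A\dot\U^\zeta={}_\A\dot\U\cap\dot\U^\zeta$, which is a subalgebra.
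\end{proof}

\section{Examples: edge contractions}
\label{Edge}

In this section, we deduce Theorem~\ref{A}, and then consider minors, loops and cyclic quivers.

\subsection{An arbitrary edge}
\label{one-edge}

Let $i_+,i_-\in I$ satisfy $c=i_+\cdot i_-<0$. Put $i_0=i_++i_-$ and $\bI=(I-\{i_+,i_-\})\cup\{i_0\}$. Define
\begin{gather*}
E_{i_0}=E_{i_+}E_{i_-}-v^{c}E_{i_-}E_{i_+},\qquad
F_{i_0}=\varrho\,(F_{i_-}F_{i_+}-v^{-c}F_{i_+}F_{i_-}),\\
\varrho=\frac{(v_{i_+}-v_{i_+}^{-1})(v_{i_-}-v_{i_-}^{-1})}{(v^{-c}-v^{c})(v_{i_0}-v_{i_0}^{-1})}.
\end{gather*}
Under (\ref{simple-edge}) we have $\varrho=1$, and these are the elements $E_{i_0,1},F_{i_0,1}$ of \cite{Li23}.

\begin{thm}
\label{edge}
The set $\bI$ is a Borcherds family. The assignments $K_\mu\mapsto K_\mu$, $\widehat E_i\mapsto E_i$, $\widehat F_i\mapsto F_i$, for $i\in\bI$, define an embedding $\Psi:\U_{\bI}\to\U$. Moreover,
\[
\U_{I,\bI}=\Psi(\U_{\bI})\oplus\J_{I,\bI}.
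\]
\end{thm}

\begin{proof}
Take $\zeta(\nu)=\nu_{i_+}-\nu_{i_-}$. Then $\mbb N[I]\cap\ker\zeta=\mbb N[\bI]$. The members of $\bI$ are indecomposable in this monoid, so $P_i=\f^\zeta_i$ for $i\in\bI$. For $i\ne i_0$, this space is spanned by $\theta_i$. For $i=i_0$, it is the line in $\f_{i_0}$ killed by ${}_{i_-}r$. This line is spanned by
\[
x_{i_0}=\theta_{i_+}\theta_{i_-}-v^c\theta_{i_-}\theta_{i_+},\qquad
(x_{i_0},x_{i_0})=(1-v^{2c})(\theta_{i_+},\theta_{i_+})(\theta_{i_-},\theta_{i_-}).
\]
Thus $\bI\subseteq\Pi_\zeta$, and the embedding of Theorem~\ref{embed} is $\Psi$.

The algebra $\U_{I,\bI}$ lies in $\U[0]$. It is generated by $\Psi(\U_{\bI})$ together with $E_{i_-}E_{i_+}$ and $F_{i_+}F_{i_-}$, so $\U_{I,\bI}=\Psi(\U_{\bI})+\J_{I,\bI}$. The last two generators lie in $\U[-1]\,\U[1]$, so $\J_{I,\bI}\subseteq\J_\zeta$. As $\Psi(\U_{\bI})\subseteq\U^\zeta$, the sum is direct by Theorem~\ref{split}.
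\end{proof}

Under (\ref{simple-edge}), Li's two embeddings $\Psi_{\pm1}$ agree modulo $\J_{I,\bI}$, and $\Psi_1=\Psi$. So Theorem~\ref{edge} contains \cite[Conjecture 4.2.1]{Li23}. The version for modified forms, expected in \cite[\S4.7]{Li23}, follows in the same way. Indeed, $\dot\Psi_1$ is injective \cite[Proposition 4.5.1]{Li23} with image in $\dot\U^\zeta$, while $\dot\J_{I,\bI}\subseteq\dot\J_\zeta$.

\subsection{Minors and loops}

Let $I_1,\dots,I_m$ be pairwise disjoint connected subsets of $I$. Each $\beta_k=\sum_{i\in I_k}i$ is a root. Choose $\zeta$ with kernel $\bigoplus_k\mbb Z\beta_k$. The $\beta_k$ are indecomposable in $\mbb N[I]\cap\ker\zeta$, so they belong to $\Pi_\zeta$. Let $\Pi=\{\beta_1,\dots,\beta_m\}$ be this minor of $I$. By Theorems~\ref{split} and~\ref{embed}, $\U_\Pi$ is a split quotient of the subalgebra $\Psi_\zeta(\U_\Pi)\oplus\J_\zeta$ of $\U$.

Next suppose that $i\cdot i=2$ for all $i$, and that $i_+$ and $i_-$ are joined by at least two edges. The contracted graph has loops at $i_0$. The positive half of Bozec's quantum group \cite{Bz15} of this graph is $\f_\Pi$, for $\Pi=\bI\cup\{\ell i_0:\ell\ge2\}$.

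\begin{prop}
With $\zeta$ as in Section~\ref{one-edge}, we have $\Pi\subseteq\Pi_\zeta$. Hence $\U_\Pi$ is a split subquotient of $\U$.
\end{prop}

\begin{proof}
By the Serre relations, $\n$ maps onto the positive part of $\widehat{\mathfrak{sl}}_2$, by sending $e_{i_\pm}$ to the two generators and the other $e_i$ to zero. The image of $\n_\zeta$ is the sum of the imaginary root spaces. It is abelian, and nonzero in each degree $\ell i_0$. So $\n_\zeta/[\n_\zeta,\n_\zeta]$ is nonzero in these degrees.
\end{proof}

\subsection{Cyclic quivers}

Let $I$ be the cycle with $n+1\ge3$ vertices, and put $\delta=\sum_{i\in I}i$. Take $\zeta$ as in Section~\ref{one-edge}. Since $\zeta(\delta)=0$, the algebra $\g_\zeta$ is the affinization of a Levi subalgebra $\mathfrak{gl}_n$ of $\mathfrak{sl}_{n+1}$. So $\n_\zeta$ is the direct sum of the positive part of $\widehat{\mathfrak{sl}}_n$ and one central line in each degree $\ell\delta$. Therefore
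\[
\Pi_\zeta=\bI\sqcup\{\ell\delta:\ell\ge1\}.
\]
Thus $\U_{\Pi_\zeta}$ is obtained from $\U_{\bI}$ by adjoining Heisenberg generators of degrees $\pm\ell\delta$ that commute with all $\widehat E_i,\widehat F_i$ for $i\in\bI$. Up to the choice of Cartan part, this is quantum affine $\mathfrak{gl}_n$, presented as the double Hall algebra of the cyclic quiver \cite{S00,DDF}. Theorem~\ref{B} gives the following.

\begin{cor}
For $n\geq2$, quantum affine $\mathfrak{gl}_n$ is a split subquotient of quantum affine $\mathfrak{sl}_{n+1}$.
\end{cor}

\section{Triangular embeddings in finite type}
\label{Finite}

In this section, $(I,\cdot)$ is of finite type and we prove Theorem~\ref{C}. Note that $\mbb Z[I]$ now embeds in $X$, and that the elements $\tK_\nu$ are pairwise distinct.

\subsection{Braid group actions}

Let $W$ be the Weyl group, acting on $\mbb Z[I]$, and let $w_0$ be its longest element. Write $T_i$ for Lusztig's automorphism $T''_{i,1}$, and $T_w$ for the product along a reduced expression of $w$. We use three facts from \cite{Lu10}.

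\smallskip
(T1) For $x\in\f$, we have $T_i(x^+)\in\U^+$ if and only if ${}_ir(x)=0$. Likewise, $T_i^{-1}(x^+)\in\U^+$ if and only if $r_i(x)=0$ \cite[38.1.6]{Lu10}.

\smallskip
(T2) If $x$ is homogeneous and $T_i^{\pm1}(x^+)=y^+$, then $T_i^{\pm1}(x^-)$ is a nonzero multiple of $y^-$ \cite[37.2.4]{Lu10}.

\smallskip
(T3) For a reduced expression $u=s_{i_1}\cdots s_{i_n}$, put $e_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$. The monomials $e_1^{c_1}\cdots e_n^{c_n}$ span a subspace $\U^+(u)$ of $\U^+$ that depends only on $u$, and $\U^+(w_0)=\U^+$ \cite[40.2.1, 40.2.2]{Lu10}. For $u=w_0$, the reversed monomials $e_n^{c_n}\cdots e_1^{c_1}$ form an orthogonal basis of $\U^+\cong\f$ \cite[38.2.3]{Lu10}.

\begin{lem}
\label{letters}
Let $x,y\in\f$ be homogeneous of nonzero degrees, not both of height $1$. If $[x^+,y^-]\in\U^0$, then for all $i\in I$,
\[
{}_ir(x)\otimes r_i(y)=0\qquad\text{and}\qquad r_i(x)\otimes{}_ir(y)=0 .
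\]
\end{lem}

\begin{proof}
Let $h=\hgt|x|+\hgt|y|\ge3$. Reduce (\ref{double}) modulo $\U_{\le h-3}$, which contains $[x^+,y^-]$. We obtain
\[
\sum_i\kappa_i(\theta_i,\theta_i)\Big(r_i(y)^-\tK_{-i}\,{}_ir(x)^+-r_i(x)^+\tK_i\,{}_ir(y)^-\Big)\equiv0 .
\]
Up to a power of $v$, the first product is congruent to ${}_ir(x)^+\tK_{-i}\,r_i(y)^-$. The elements $\tK_{\pm i}$ are distinct, so the triangular decomposition shows that each term vanishes.
\end{proof}

\begin{lem}
\label{proportional}
Let $\beta\neq0$ and $x,y\in\f_\beta$. If $[x^+,y^-]$ is a nonzero multiple of $\tK_\beta-\tK_{-\beta}$, then $y$ is a multiple of $x$.
\end{lem}

\begin{proof}
We use induction on $\hgt\beta$, the case of height $1$ being clear. Since $\beta\cdot\beta>0$, there is $i$ with $i\cdot\beta>0$.

Suppose that ${}_ir(x)=r_i(x)=0$. Then $\theta_ix$ and $x\theta_i$ both have norm $(\theta_i,\theta_i)(x,x)$, and their inner product is $v^{i\cdot\beta}$ times this norm. This contradicts the Cauchy--Schwarz inequality. So $x$ is not killed by both derivations, and neither is $y$.

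Now apply Lemma~\ref{letters}. If $r_i(x)\neq0$, then ${}_ir(y)=0$, so $r_i(y)\ne0$, and so ${}_ir(x)=0$. If $r_i(x)=0$, then ${}_ir(x)\ne0$, so $r_i(y)=0$. In either case, $x$ and $y$ are killed by the same derivation. By (T1) and (T2), one of $T_i^{\pm1}$ turns $(x,y)$ into a pair of degree $s_i\beta$ satisfying the same hypothesis. Since $\hgt s_i\beta<\hgt\beta$, we conclude by induction.
\end{proof}

\subsection{The classification}

\begin{thm}
\label{converse}
Let $\Pi$ be a Borcherds family, and let $\Psi:\U_\Pi\to\U$ be an algebra homomorphism that is the identity on $\U^0$, with $\Psi(\widehat E_a)\in\U^+$ and $\Psi(\widehat F_a)\in\U^-$ for all $a$.
\begin{enumerate}
\item There are $w\in W$ and distinct $j_a\in I$ such that $\Psi(\widehat E_a)$ and $\Psi(\widehat F_a)$ are nonzero multiples of $T_w(E_{j_a})$ and $T_w(F_{j_a})$.
\item There is $\zeta$ such that $\Pi=\Pi_\zeta$ and $\Psi=\Psi_\zeta$, up to rescaling the generators.
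\end{enumerate}
\end{thm}

\begin{proof}
Write $\Psi(\widehat E_a)=y_a^+$. The relations with $K_\mu$ show that $y_a\in\f_{\beta_a}$. By Lemma~\ref{proportional}, $\Psi(\widehat F_a)$ is a nonzero multiple of $y_a^-$. So
\begin{equation}
\label{family}
[y_a^+,y_b^-]=\delta_{ab}\,c_a(\tK_{|y_a|}-\tK_{-|y_a|}),\qquad c_a\ne0 .
\end{equation}

We prove (1) for every family of homogeneous elements of nonzero degree satisfying (\ref{family}). Choose $u\in W$ with all $y_a^+\in\U^+(u)$; one can always take $u=w_0$. We show by induction on $\ell(u)$ that (1) holds with $\ell(w)+\ell(w^{-1}u)=\ell(u)$.

If all $y_a$ have height $1$, their degrees are distinct by (\ref{family}), and we take $w=1$. Otherwise, pick $y_a$ of height at least $2$, and $j\in I$ with ${}_jr(y_a)\neq0$. By Lemma~\ref{letters},
\[
r_j(y_b)=0\qquad\text{for all } b .
\]
If $\ell(s_ju)>\ell(u)$, then $T_j(y_a^+)\in\U^+(s_ju)\subseteq\U^+$, contradicting (T1). So $u=s_ju'$ with $\ell(u')<\ell(u)$. By (T3), we can write
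\[
y_b=\sum_{k=0}^N\theta_j^kz_k,\qquad z_k^+\in T_j\U^+(u'),\qquad z_N\neq0 .
\]
By (T1), each $z_k$ is killed by $r_j$. So $r_j^N(y_b)$ is a nonzero multiple of $z_N$, and this forces $N=0$. Thus $T_j^{-1}(y_b^+)\in\U^+(u')$ for all $b$. By (T2), these elements again form a family satisfying (\ref{family}). The induction hypothesis for $u'$ now gives (1).

For (2), let $J=\{j_a\}$, with root system $R_J$ and longest element $w_J$. Define $\zeta$ by $\zeta(w(i))=0$ for $i\in J$ and $\zeta(w(i))=-1$ for $i\notin J$. The roots $w(j_a)=\beta_a$ are positive. So the positive roots in $\ker\zeta$ are those of $wR_J^+$, and $\Pi_\zeta=w(J)=\Pi$. Also, $\ell(ww_J)=\ell(w)+\ell(w_J)$.

Fix $a$. Choose a reduced expression of $w_0$ that begins with one of $w$ and continues with one of $w_J$ starting with $s_{j_a}$. The root vectors $e_1,\dots,e_n$ of (T3) then fall into three consecutive blocks, on which $\zeta$ is positive, zero and negative. The middle block begins with $T_w(E_{j_a})$.

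Consider a monomial $e_n^{c_n}\cdots e_1^{c_1}$ on which $\zeta$ vanishes, and which involves a factor outside the middle block. It is a product $xx'$ with $\zeta(x)<0$, so it is orthogonal to $\f^\zeta$. By (T3), $\f^\zeta$ lies in the span of the monomials in the middle block. By Corollary~\ref{chars}, it equals this span. Hence $y_a\in\f^\zeta_{\beta_a}$. This space is one-dimensional, again by Corollary~\ref{chars}, so $y_a$ is a multiple of $x_a$. The theorem is proved.
\end{proof}

\begin{rem}
By Theorem~\ref{converse}(2), the long roots of $B_n$ $(n\geq2)$ or of $G_2$ admit no triangular embedding, although they give subalgebras of $\g$. By Theorem~\ref{converse}(1), every edge contraction in finite type is conjugate to a vertex deletion under the braid group. For contractions along a linear tree, in any type, a statement of this kind is \cite[Proposition 6.1.3]{Li23}.
\end{rem}

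\begin{rem}
\label{affine}
The finite type assumption is needed. Let $I=\{i_1,i_2,i_3,i_4\}$ be a cycle, and put $\zeta(i_k)=(-1)^k$, $\alpha=i_1+i_2$ and $\beta=i_2+i_3$. Then $\Pi_\zeta$ contains $\{\alpha,\delta-\alpha,\beta,\delta-\beta\}$, which is a Cartan datum of type $A_1^{(1)}\times A_1^{(1)}$. In the quantum group of this datum, apply the braid operator of $\alpha$ to the generators indexed by $\delta-\alpha,\beta,\delta-\beta$. Composing with $\Psi_\zeta$ gives a triangular embedding for the family $\{\alpha+\delta,\beta,\delta-\beta\}$. This family lies in no $\Pi_{\zeta'}$. Indeed, $\zeta'$ would vanish on $\alpha$ and $\delta$, while $\g_{\alpha+\delta}=[\g_\alpha,\g_\delta]$.
\end{rem}

\end{document}
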